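\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{mtheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Vc}{\mathcal V}
\newcommand{\D}{\mathcal D}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Ol}{\Oc_\epsilon(L)}
\newcommand{\ag}{\mathfrak a}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\hit}{\rightharpoonup}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Hom}{\operatorname{Hom}}

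\begin{document}

\title[Quantum subgroups at even and odd roots of 1]{Quantum subgroups of a simple quantum group at even and odd roots of 1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the Hopf algebra quotients of $\Oc_\epsilon(G)$, for $G$ a simply connected simple complex group and $\epsilon$ a root of 1 of any order $\ell$, including $\epsilon=-1$. The only cases left out are $\ell=4$ in types $B$, $C$, $F$ and $\ell=3,4,6$ in type $G_2$. For odd $\ell$ the result corrects the parametrization given by Andruskiewitsch and Garc\'\i a.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

\subsection{Introduction}
Let $G$ be a connected, simply connected, simple complex algebraic group and $\epsilon$ a primitive $\ell$-th root of 1, $\ell\ge2$. We classify the quantum subgroups of $G$ at $\epsilon$, that is, the Hopf algebra quotients of $\Oc_\epsilon(G)$. Our only assumption is
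\begin{equation}\tag{H}
\ell\ne4\ \text{ in types } B,C,F,\qquad \ell\notin\{3,4,6\}\ \text{ in type } G_2 .
\end{equation}
Thus nothing is assumed in types $A$, $D$, $E$. In the excluded cases the Frobenius--Lusztig kernel acquires a root system different from that of $G$ \cite{Le}, and we do not treat them.

The question goes back to Podle\'s \cite{Po}. For odd $\ell$, M\"uller \cite{Mu} treated the finite quantum subgroups in type $A$. Andruskiewitsch and Garc\'\i a \cite{AG} then treated all $G$, with $\ell$ odd and prime to 3 in type $G_2$, and multiparameter versions followed in \cite{Ga,GG}. For even $\ell$ the results we know of are restricted in rank or in type. They concern $SL_2$ at $-1$ \cite{Po,BN}, the compact quantum group $SU_{-1}(3)$ \cite{BY}, twistings graded by a group of prime order \cite{BNY}, and, most recently, $SL_2$ at all even orders \cite{GV}.

\smallbreak The method of \cite{AG} rests on a central copy of $\Oc(G)$ in $\Oc_\epsilon(G)$. For even $\ell$ the image of the quantum Frobenius map is not central, and often not commutative; see \cite{Ne} for its properties. Three new features appear in the answer.
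\begin{itemize}
\item The classical part of a quantum subgroup lies in Lusztig's dual group, and it must contain, and be normalized by, certain elements of a torus.
\item When $\epsilon^{(\alpha_j,\alpha_j)}=-1$, there are continuous families of Hopf subalgebras of the small quantum group, which mix $E_j$ and $F_j$.
\item When $\epsilon=-1$, a quantum subgroup involves a cocycle on a finite normal subgroup.
\end{itemize}
The answer for odd $\ell$ also differs from that of \cite{AG}. Some of the subgroup data of that paper define no quotient with the stated properties, see Remark \ref{rmk:AG}. No result of \cite{AG} is used in our proofs.

\smallbreak From \cite{Mu,AG} we take the general plan: study the image of the Frobenius subalgebra and a Hopf subalgebra of the small quantum group, then compare quotients by a five-lemma. The sign change that makes the Frobenius subalgebra classical is Lusztig's \cite[33.2]{Lu}. Applying the $R$-matrix to coefficients of extremal vectors is a classical device \cite{LS,DL}. The data for $\epsilon=-1$ resemble those for subcategories of twisted doubles in \cite{NNW}.

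\subsection{Statement of the main results}
Let $T\subset G$ be a maximal torus, $P$ its character lattice and $\Pi$ the set of vertices of the Dynkin diagram. Let $\alpha_i$, $\varpi_i$ ($i\in\Pi$) be the simple roots and fundamental weights. Normalize $(\alpha_i,\alpha_i)=2d_i$ with $d_i=1$ for short roots, and put $a_{ij}=\langle\alpha_j,\alpha_i^\vee\rangle$. Put $\epsilon_i=\epsilon^{d_i}$ and let $\ell_i$ be the order of $\epsilon_i^2$.

Fix $h\in\mathbb Q$ with $\epsilon=e^{2\pi\sqrt{-1}h}$ and set $\chi(\lambda,\mu)=e^{2\pi\sqrt{-1}h(\lambda,\mu)}$ for $\lambda,\mu\in P$. Define $K_\mu\in T$ by $\lambda(K_\mu)=\chi(\lambda,\mu)$, and write $K_i=K_{\alpha_i}=\alpha_i^\vee(\epsilon_i)$.

For $I\subseteq\Pi$ let $G_I$ be the connected reductive group with character lattice
$$P_I=\{\lambda\in P:\ \ell_i\mid\langle\lambda,\alpha_i^\vee\rangle\text{ for all }i\in I\},$$
simple roots $\beta_i=\ell_i\alpha_i$ and simple coroots $\beta_i^\vee=\alpha_i^\vee/\ell_i$, $i\in I$. Its maximal torus $T_I$ is a quotient of $T$. We give an element of $T$ and its image in $G_I$ the same name. For $I_\pm\subseteq I$ let $L_I(I_+,I_-)\subseteq G_I$ be generated by $T_I$ and the root subgroups of $\beta_i$ ($i\in I_+$) and $-\beta_i$ ($i\in I_-$).

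\begin{definition}\label{def:datum}
Let $\ell>2$. A \emph{subgroup datum} is a collection $\D=(I_+,I_-,J,c,\Gamma)$ as follows.
\begin{itemize}
\item $I_+,I_-\subseteq\Pi$. We put $I=I_+\cup I_-$ and $L=L_I(I_+,I_-)$.
\item $J\subseteq\Pi\smallsetminus I$. Every $j\in J$ satisfies $\epsilon_j^2=-1$ and is adjacent to no vertex of $I\cup J$. In particular $\alpha_j$ is a character of $G_I$.
\item $c=(c_j)\in(\C^\times)^J$.
\item $\Gamma$ is a closed subgroup of $L$ such that
\begin{enumerate}
\item[(i)] $K_i\in\Gamma$ for all $i\in I\cup J$;
\item[(ii)] $K_\mu$ normalizes $\Gamma$ for all $\mu\in P$;
\item[(iii)] $\alpha_j(g)^2=1$ for all $g\in\Gamma$, $j\in J$.
\end{enumerate}
\end{itemize}
\end{definition}

\begin{mtheorem}\label{thm:1}
Let $\ell>2$ satisfy {\rm(H)}. There is a bijection $\D\mapsto A_\D$ from subgroup data to Hopf algebra quotients of $\Oc_\epsilon(G)$. The quotient $A_\D$ is finite-dimensional if and only if $\Gamma$ is finite.
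\end{mtheorem}

For $i\in I$, the image of $K_i$ in $G_I$ is $\beta_i^\vee(\epsilon_i^{\ell_i})$, and $K_{\varpi_i}$ acts on the root space of $\beta_i$ by $\epsilon_i^{\ell_i}=\pm1$. The set $J$ can contain $j$ only if $\ell=4d_j$. So for odd $\ell$ a datum is just a triple $(I_+,I_-,\Gamma)$, with $\Gamma$ any closed subgroup of $L$. For $G=SL_n$, $\ell$ even and $I_\pm=\Pi$, the groups allowed are those that contain the diagonal sign matrices of determinant 1 and are normalized by all diagonal sign matrices.

\medbreak Fix a colouring $i\mapsto b_i\in\{0,1\}$ of $\Pi$ in which adjacent vertices have different colours. Write $\beta=\beta^{[0]}+\beta^{[1]}$ for the decomposition by colours of an element $\beta$ of the root lattice.

Now let $\epsilon=-1$, so that $G_\Pi=G$. The group $S=\{K_\lambda:\lambda\in P\}$ is finite, and $\chi(K_\lambda,K_\mu)=\chi(\lambda,\mu)$ is a non-degenerate pairing on it. For $\beta$ in the root lattice put $K_\beta^{[k]}=K_{\beta^{[k]}}$. This depends only on $K_\beta$, because the simple coroots form a basis of the cocharacters. Write ${}^gs=gsg^{-1}$. If $s$ and ${}^gs$ lie in $S$, they are conjugate under the Weyl group, so ${}^gs\,s^{-1}$ is such a $K_\beta$.

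\begin{definition}\label{def:sign}
A \emph{sign datum} is a triple $(\Gamma,N,\delta)$. Here $\Gamma$ is a closed subgroup of $G$ containing $S$, and $N\subseteq S$ is a normal subgroup of $\Gamma$. The function $\delta:\Gamma\times N\to\C^\times$ is regular and, for $g,g'\in\Gamma$, $n,m\in N$, $s\in S$, satisfies
\begin{align}
\delta(gg',n)&=\delta(g,{}^{g'}n)\,\delta(g',n),\qquad \delta(s,n)=\chi(s,n),\label{eq:d1}\\
\delta(g,nm)&=\chi\big(({}^gn\,n^{-1})^{[1]},{}^gm\big)\,\chi\big(n,({}^gm\,m^{-1})^{[0]}\big)\,\delta(g,n)\,\delta(g,m).\label{eq:d2}
\end{align}
\end{definition}

\begin{mtheorem}\label{thm:2}
For every $G$ there is a bijection from sign data to Hopf algebra quotients of $\Oc_{-1}(G)$. The quotient attached to $(\Gamma,N,\delta)$ has dimension $|\Gamma|/|N|$.
\end{mtheorem}

Section \ref{sec:constr} constructs the quotients and shows that each one determines its datum. Section \ref{sec:det} shows that there are no others.

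\subsection{Conventions}
Hypothesis (H) is in force throughout. For $\ell>2$ it says that
\begin{equation}\label{eq:H}
\ell_i\ge2\quad\text{and}\quad\ell_i>-a_{ij}\qquad\text{for all } i\ne j .
\end{equation}
Hence the hypothesis of \cite[35.1.2]{Lu} holds for $G$ and for its Levi subgroups.

We use Sweedler's notation $\Delta a=a_1\ot a_2$ and write $\Sc$ for the antipode. Two quotients are identified when they have the same kernel. For a quotient $A=H/\ag$ we identify $A^*$ with $\ag^\perp\subseteq H^*$, and $A^\circ$ is the finite dual. The ideal of a closed subgroup $\Gamma$ is $\Ic(\Gamma)$.

For $t\in T$ we write $(t\hit f)(x)=f(xt)$, and $(\Ad_\mu f)(x)=f(K_\mu xK_\mu^{-1})$. A function $f$ has \emph{bidegree} $(\lambda,\lambda')$ if $f(txt')=\lambda(t)f(x)\lambda'(t')$ for $t,t'\in T$.

\subsection{Definitions}
Let $\dot U$ be Lusztig's modified quantum enveloping algebra of $G$, specialized at $\epsilon$ \cite[Ch.~23, 31]{Lu}. Its modules are always taken finite-dimensional and $P$-graded. The simple module of highest weight $\lambda$ is $V_\lambda$. The Hopf algebra $\Oc=\Oc_\epsilon(G)$ is spanned by the coefficients $c_{\xi,v}(x)=\xi(xv)$ of these modules; see \cite{DL,Lu2}. The elements of $T$ and the divided powers $E_i^{(m)},F_i^{(m)}$ lie in $\Oc^\circ$, and
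$$\Delta E_i=E_i\ot1+K_i\ot E_i,\qquad\Delta F_i=F_i\ot K_i^{-1}+1\ot F_i .$$

Let $\mathbf U(I_+,I_-)\subseteq\Oc^\circ$ be generated by $T$, the $E_i^{(m)}$ with $i\in I_+$ and the $F_i^{(m)}$ with $i\in I_-$. Put $\Oc_I=\Oc/\mathbf U(I,I)^\perp$. This is the restriction of $\Oc$ to the Levi subalgebra $\dot U_I\subseteq\dot U$, and $\Oc_\Pi=\Oc$.

We need the following facts from \cite[35.1.7--35.1.10, 35.4.2]{Lu}. There is a surjection $\Fr$ from $\dot U_I$ to the algebra $\dot U_I^*$ attached to the root datum of $G_I$ and the parameters $\eta_i=\epsilon_i^{\ell_i^2}=\pm1$. It kills the weight idempotents outside $P_I$. It sends $E_i^{(m)}$ to $e_i^{(m/\ell_i)}$ if $\ell_i\mid m$ and to $0$ otherwise, and likewise $F_i^{(m)}$ to $f_i^{(m/\ell_i)}$ or $0$. For $\ell=2$ it is the identity.

For $\ell>2$, let $u^+$ be the subalgebra of the positive part $U^+$ generated by the $E_i$, and let $U^+_\ell$ be the subalgebra generated by the $E_i^{(\ell_i)}$. Then:
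\begin{enumerate}
\item[(L1)] $E_i^{(\ell_i)}y\in\pm yE_i^{(\ell_i)}+u^+$ for every homogeneous $y\in u^+$.
\item[(L2)] Multiplication $U^+_\ell\ot u^+\to U^+$ is bijective, and $\Fr$ maps $U^+_\ell$ isomorphically onto the dual positive part.
\end{enumerate}
The same holds for the negative part and for each $I$. Comparing Hilbert series in (L2) gives $\dim u^\pm=\prod_{\gamma>0}\ell_\gamma$, where $\ell_\gamma$ is the order of $\epsilon^{(\gamma,\gamma)}$. Hence the $E_i,F_i,K_i$ with $i\in I$ generate a finite-dimensional Hopf subalgebra $u_I\subseteq\Oc_I^\circ$.

\begin{lemma}\label{lem:inv}
Let $\ell>2$.

$(a)$ In a $\dot U_I$-module, the common kernel $V^0$ of the $E_i,F_i$, $i\in I$, is a submodule on which $\dot U_I$ acts through $\Fr$.

$(b)$ The common kernel of the $F_i$ in $V_{\varpi_j}^*$ is the lowest weight line. The common kernel of the $E_i$ in $V_{\varpi_j}$ is the highest weight line.
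\end{lemma}

\begin{proof}
$(a)$ The weights of $V^0$ lie in $P_I$, since $[E_i,F_i]$ vanishes on it. Let $v\in V^0$ be a weight vector. By (L1) every $E_k$ kills $E_i^{(\ell_i)}v$. So does every $F_k$, since $[F_k,E_i^{(\ell_i)}]v$ is a multiple of $E_i^{\ell_i-1}v$. The same holds for $F_i^{(\ell_i)}v$, so $V^0$ is a submodule. By (L2) and the triangular decomposition, $\ker\Fr$ acts on it by zero.

$(b)$ The highest weight vector $v$ of $V_{\varpi_j}$ is killed by all $F_i^{(\ell_i)}$, because $\ell_i\ge2$. By (L1), $V_{\varpi_j}=u^-v$. So $\sum_iF_iV_{\varpi_j}$ has codimension one, which is the first claim. The second is symmetric.
\end{proof}

Let $\Zc_I\subseteq\dot U_I^{\,\vee}:=\Hom(\dot U_I,\C)$ be the span of the coefficients of the modules that factor through $\Fr$. We call it the \emph{Frobenius subalgebra}. For $\ell=2$ it is $\Oc_I$.

\begin{prop}\label{prop:Z}
$(a)$ $\Zc_I$ is a Hopf subalgebra of $\Oc_I$, and $\Zc_I=\Oc(G_I)$ as bigraded coalgebras. If $f,g\in\Zc_I$ have bidegrees $(\lambda,\lambda')$, $(\mu,\mu')$, their product in $\Zc_I$ is expressed through the pointwise product $f\cdot g$ by
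\begin{equation}\label{eq:star}
fg=\chi\big((\lambda-\lambda')^{[1]},\mu\big)\,\chi\big(\lambda',(\mu-\mu')^{[0]}\big)\,f\cdot g .
\end{equation}

$(b)$ If $f\in\Zc_I$ and $a\in\Oc_I$ have bidegrees $(\lambda,\lambda')$, $(\mu,\mu')$, then
\begin{equation}\label{eq:comm}
fa=\chi(\lambda,\mu)\,\chi(\lambda',\mu')^{-1}\,af .
\end{equation}

$(c)$ If $\ell>2$, then $(\Oc_I\Zc_I^+)^\perp\subseteq u_I$, where $\Zc_I^+=\Zc_I\cap\ker\eps$.

$(d)$ $\Zc_I$ and $\Oc_I$ are finite modules over a finitely generated central subalgebra.
\end{prop}

\begin{proof}
$(a)$ Put $k_i=K_{\beta_i}$, so that $k_i^2=1$. As in \cite[33.2]{Lu}, set
$$\tilde e_i=k_i^{b_i}e_i,\qquad\tilde f_i=\eta_ik_i^{1-b_i}f_i .$$
On the weight $\lambda$ we have $[e_i,f_i]=\eta_ik_i\langle\lambda,\beta_i^\vee\rangle$. Also $\binom mp_{\eta_i}=\eta_i^{p(m-1)}\binom mp$, and $\chi(\beta_i,\beta_j)=1$ if $b_i=b_j$. With these rules, the relations of $\dot U_I^*$ become the classical Chevalley--Serre relations for the $\tilde e_i,\tilde f_i$. So $\dot U^*_I$-modules are the same as rational $G_I$-modules, and $\Zc_I=\Oc(G_I)$ as coalgebras.

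The highest weight of a simple $G_I$-module can be written $\lambda-\mu$, with $\lambda,\mu$ dominant and $\mu$ orthogonal to $I$. That module is then a subquotient of the $\dot U_I$-module $V_\lambda\ot V_\mu^*$. Hence $\Zc_I\subseteq\Oc_I$. By Lemma \ref{lem:inv}$(a)$, the modules that factor through $\Fr$ are closed under duals and tensor products.

On such a tensor product, $x\in\{\tilde e_i,\tilde f_i\}$ acts by $x\ot k_i^{b_i}+k_i^{1-b_i}\ot x$. Fix $\lambda',\mu'$, and let $\Omega$ act on the tensor product of the weight spaces $\lambda$, $\mu$ by the sign in \eqref{eq:star}. Changing $\lambda$ by $\pm\beta_i$ multiplies this sign by $\mu(k_i)^{b_i}$. Changing $\mu$ by $\pm\beta_i$ multiplies it by $\lambda(k_i)^{1-b_i}$. So $\Omega$ conjugates $x\ot1+1\ot x$ to the action of $x$. It is the identity at $(\lambda',\mu')$, and \eqref{eq:star} follows.

$(b)$ Let $V$ factor through $\Fr$, let $V'$ be any $\dot U_I$-module, and let $\mathcal K$ act on $V\ot V'$ by $\chi(\lambda,\mu)^{-1}$ on the weights $\lambda,\mu$. We claim that $\mathcal K\Delta(x)\mathcal K^{-1}=\Delta^{\rm op}(x)$ there. For $\ell>2$, the elements $E_i$, $F_i$ act by $K_i\ot E_i$, $1\ot F_i$. These are conjugated to $1\ot E_i$, $K_i\ot F_i$, and $K_i^2=1$ on $V$. For any $\ell$, the element $E_i^{(\ell_i)}$ acts by $E_i^{(\ell_i)}\ot1+k_i\ot E_i^{(\ell_i)}$, which is conjugated to $E_i^{(\ell_i)}\ot k_i+1\ot E_i^{(\ell_i)}$. The case of $F_i^{(\ell_i)}$ is the same. This proves the claim, and taking coefficients gives \eqref{eq:comm}.

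$(c)$ Let $B$ be the algebra of right coinvariants for the surjection $\Oc_I\to u_I^*$. Then $B\subseteq\Zc_I$ by Lemma \ref{lem:inv}$(a)$. The Galois maps are surjective and $u_I$ is finite-dimensional. By the Kreimer--Takeuchi theorem \cite[Thm.~1.7]{KT}, they are bijective and $\Oc_I$ is a finite $B$-module. Apply $-\ot_{\Oc_I}\C$ to the Galois map $a\ot b\mapsto a_1b\ot\overline{a_2}$. This gives $\Oc_I/\Oc_IB^+=u_I^*$, whence $(c)$.

$(d)$ Choose $m\ge1$ with $mP\subseteq P_I$ and $\chi(mP,P)=1$. Let $C\subseteq\Zc_I$ be spanned by the elements of bidegree in $mP\times mP$. It is central by \eqref{eq:comm}, and it acts on $\Zc_I$ by the pointwise product by \eqref{eq:star}. It is the ring of invariants of a finite group in $\Oc(G_I)$. So $C$ is finitely generated and $\Zc_I$ is finite over it. We saw that $\Oc_I$ is finite over $\Zc_I$.
\end{proof}

\begin{remark}\label{rmk:fin}
Let $H$ be a Hopf algebra quotient of $\Oc_I$ or $\Zc_I$. By $(d)$ it is noetherian and residually finite-dimensional, its simple modules are finite-dimensional, and its Jacobson radical is nilpotent. We note two consequences.

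$(a)$ $H$ is left and right faithfully flat over each noetherian Hopf subalgebra. This is Skryabin's theorem \cite[Thm.~4.5]{Sk} for residually finite-dimensional noetherian Hopf algebras.

$(b)$ Every bi-ideal $\ag$ of $H$ is stable under $\Sc^{\pm1}$. We recall the standard argument. Let $a\in\ag$ lie in a finite-dimensional right coideal $V$. Then $V\cap\ag$ is an $H/\ag$-subcomodule and $a=c_{\eps,a}$. In an adapted basis the coefficient matrix of $V$ is block triangular modulo $\ag$. So is its inverse, since $H/\ag$ is noetherian. Thus $\Sc(a)\in\ag$. Finally, $\Sc$ has finite order.
\end{remark}

\subsection{Hopf ideals of the Frobenius subalgebra}
Put $Q_I=\sum_{i\in I}\Z\alpha_i$ and $Q_I^*=\sum_{i\in I}\Z\beta_i$.

\begin{lemma}\label{lem:conj}
Let $(H,X,X_0)$ be $(\Oc_I,P,Q_I)$ or $(\Zc_I,P_I,Q_I^*)$, and let $\ag$ be an ideal of $H$. If $\ag\cap\Zc_I$ is stable under $K_\nu\hit{}$ for all $\nu\in X_0$, then it is stable under $\Ad_\mu$ for all $\mu\in X$.
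\end{lemma}

\begin{proof}
Choose an $H$-comodule with a basis of weights $\mu_1=\mu,\mu_2,\dots$, all congruent modulo $X_0$. Let $c_{kl}$ be its coefficients and let $f\in\ag\cap\Zc_I$. By \eqref{eq:comm},
$$c_{1l}\,\Ad_\mu f=(K_{\mu_l-\mu}\hit f)\,c_{1l}\in\ag .$$
Since $\sum_l\Sc^{-1}(c_{l1})c_{1l}=1$, we get $\Ad_\mu f\in\ag$.
\end{proof}

Call a subspace of $\Zc_I$ \emph{balanced} if it is stable under $K_\nu\hit{}$ for $\nu\in Q_I^*$ and under $\Ad_\mu$ for $\mu\in P_I$. It is then also stable under left translation by these $K_\nu$.

\begin{lemma}\label{lem:bal}
The balanced Hopf ideals of $\Zc_I$ are the $\Ic(\Gamma)$, where $\Gamma\subseteq G_I$ is a closed subgroup that contains the $K_{\beta_i}$, $i\in I$, and is normalized by the $K_\mu$, $\mu\in P_I$.
\end{lemma}

\begin{proof}
For $\mu\in P_I$ put $\mu_{[k]}=\sum_{b_i=k}\langle\mu,\alpha_i^\vee\rangle\varpi_i\in P_I$. Then $\chi(\beta^{[k]},\mu)=\chi(\beta,\mu_{[k]})$, so the sign in \eqref{eq:star} equals
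\begin{equation}\label{eq:two}
\chi(\lambda-\lambda',\mu_{[1]})\,\chi\big(\lambda',(\mu-\mu')^{[0]}\big)=\chi\big((\lambda-\lambda')^{[1]},\mu\big)\,\chi(\lambda'_{[0]},\mu-\mu').
\end{equation}
Thus, for bihomogeneous $g$ and any $f$, we have $fg=\theta(f)\cdot g$ and $gf=\theta'(f)\cdot g$, where $\theta,\theta'$ are bijections that preserve every balanced subspace. So a balanced subspace is a bi-ideal of $\Zc_I$ if and only if it is a bi-ideal of $\Oc(G_I)$. Now use Remark \ref{rmk:fin}$(b)$ and the fact that affine group schemes over $\C$ are reduced.
\end{proof}

Let $S_I\subseteq T_I$ be the finite group $\{K_\lambda:\lambda\in P_I\}$.

\begin{prop}\label{prop:split}
Let $\ag$ be a Hopf ideal of $\Zc_I$. Put $S_\ag=\{s\in S_I:s(\ag)=0\}$ and $\ag_s=\{f:s\hit f\in\ag\}$. Then $\bigcap_{s\in S_I}\ag_s=\Ic(\Gamma)$ for a closed subgroup $\Gamma\supseteq S_I$, and
\begin{equation}\label{eq:crt}
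\Zc_I/\Ic(\Gamma)\simeq\prod_{s\in S_I/S_\ag}\Zc_I/\ag_s
\end{equation}
as algebras. Moreover $\Zc_I/\ag$ has no non-zero nilpotent ideal.
\end{prop}

\begin{proof}
The ideal $\ag^\circ=\bigcap_s\ag_s$ is stable under right translation by $S_I$. By Lemma \ref{lem:conj} it is balanced, so it is also stable under left translation by $S_I$. Its annihilator is $\sum_s\ag^\perp s$. This space is stable under left multiplication by $S_I$ and by $\ag^\perp$, so it is a subalgebra. Hence $\ag^\circ$ is a bi-ideal, and Lemma \ref{lem:bal} gives $\Gamma$.

If $s\in S_\ag$, then $\ag_s=\ag$. If not, take $f\in\ag$ with $s(f)=1$. Since $\ag$ is a Hopf ideal,
$$1=\Sc(f_1)(s\hit f_2)\in\ag+(s\hit\ag).$$
So the $\ag_s$ for distinct cosets are pairwise comaximal, which gives \eqref{eq:crt}.

The largest nilpotent ideal of $\Zc_I/\Ic(\Gamma)$ is spanned by eigenvectors $f$ of $S_I\times S_I$. By \eqref{eq:two}, the sign in \eqref{eq:star} depends only on the eigenvalues. So the powers of $f$ agree up to sign with its pointwise powers on $\Gamma$, and $f=0$. The last claim follows from \eqref{eq:crt}.
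\end{proof}

\subsection{Hopf subalgebras of the small quantum group}
In this subsection and the next, $\ell>2$. Let $\mathbf u\subseteq\Oc^\circ$ be generated by $T$ and all $E_i,F_i$. The elements $y$ of $\Vc_i=\C E_i+\C K_iF_i$ satisfy $\Delta y=y\ot1+K_i\ot y$. The next lemma is a variant of \cite[Cor.~1.12]{AG}.

\begin{lemma}\label{lem:sub}
A Hopf subalgebra $Y\subseteq\mathbf u$ is generated by $\Sigma=Y\cap T$ and the spaces $W_i=Y\cap\Vc_i$. If $W_i\ne0$, then $K_i\in\Sigma$. If $W_j$ is a line containing neither $E_j$ nor $K_jF_j$, then $\epsilon_j^2=-1$, and $W_i=0$ for all $i$ adjacent to $j$.
\end{lemma}

\begin{proof}
Filter $\mathbf u=u^-\ot\C T\ot u^+$ by the degree in $\Vc=\bigoplus_i\Vc_i$. The diagram of $\gr\mathbf u$ is generated by $\Vc$ and has dimension $\prod_{\gamma>0}\ell_\gamma^2$.

By \eqref{eq:H}, the spans of the $E_i$ and of the $K_iF_i$ are braided vector spaces of Cartan type, with Cartan matrix $(a_{ij})$. So each has a Nichols algebra of dimension $\prod_{\gamma>0}\ell_\gamma$ \cite[Thm.~1]{He}; see also \cite[\S2.2]{Le}. The double braiding between the two is trivial, so the Nichols algebra $\mathfrak B(\Vc)$ is the tensor product of these two \cite{Gr}. Comparing dimensions, $\gr\mathbf u=\mathfrak B(\Vc)\#\C T$.

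For the induced filtration, $\gr Y=R\#\C\Sigma$, where $R$ is a graded subalgebra and subcoalgebra of $\mathfrak B(\Vc)$. Put $W=R(1)$. The $K_i$ are distinct, so $W=\bigoplus_i(W\cap\Vc_i)$. Also $W$ is $\Sigma$-stable, and $K_i\in\Sigma$ if $W\cap\Vc_i\ne0$.

Choose a $\Sigma$-equivariant projection $p:\Vc\to W$ that preserves each $\Vc_i$. Then $p\ot p$ commutes with the braiding, so $p^{\ot n}$ commutes with the quantum symmetrizer $\Omega_n$. The iterated coproduct identifies $\mathfrak B^n(\Vc)$ with $\Omega_n(\Vc^{\ot n})$. It maps $R(n)$ into
$$W^{\ot n}\cap\Omega_n(\Vc^{\ot n})=\Omega_n(W^{\ot n}).$$
Hence $W$ generates $R$.

If $0\ne x\in W\cap\Vc_i$, then $x+z\in Y$ for some $z\in\C T$. Conjugation by $K_i$ fixes $z$ and has eigenvalues $\epsilon_i^{\pm2}\ne1$ on $\Vc_i$. It follows that $W\cap\Vc_i\subseteq Y$, and the first two claims are proved.

A line $W_j$ as in the last claim is stable under conjugation by $K_i$ whenever $W_i\ne0$. This forces $\epsilon_j^{2a_{ji}}=1$. For $i=j$ we get $\epsilon_j^2=-1$. For $i\ne j$ we get $a_{ji}=0$, by \eqref{eq:H}.
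\end{proof}

\begin{lemma}\label{lem:cancel}
Let $A=\Oc/\ag$ be a Hopf algebra quotient with $K_j\in A^*$. Let $y\in\Vc_j$ and $0\ne\psi\in A^*$. If $y\psi\in A^*$, then $y\in A^*$.
\end{lemma}

\begin{proof}
Let $\pi:\Oc\to A$ be the projection. For $a\in\ag$ and $b\in\Oc$,
$$0=(y\psi)(ab)=y(a_1)\psi(a_2b)+K_j(a_1)y(b_1)\psi(a_2b_2),$$
and the last term vanishes because $\ag$ is a coideal. So $\psi$ kills $XA$, where $X=\{y(a_1)\pi(a_2):a\in\ag\}$ is a right coideal of $A$. For $x\in X$ we have $\eps(x)1=x_1\Sc(x_2)\in XA$. As $\psi\ne0$, it follows that $\eps(X)=0$, that is, $y(\ag)=0$.
\end{proof}

\subsection{A five-lemma without normality}
The following replaces \cite[Cor.~1.15]{AG}.

\begin{lemma}\label{lem:five}
Let $\ag\subseteq\ag'$ be Hopf ideals of $\Oc_I$. If $\ag\cap\Zc_I=\ag'\cap\Zc_I$ and $\ag^\perp\cap u_I\subseteq\ag'^{\perp}$, then $\ag=\ag'$.
\end{lemma}

\begin{proof}
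Let $A$, $A'$ be the two quotients and $B$ the common image of $\Zc_I$ in them. By Proposition \ref{prop:Z}$(c)$, $(A/AB^+)^*\subseteq\ag^\perp\cap u_I$. So $\ag'$ annihilates the left module $A/AB^+$. The map
$$A\ot_BA'\to(A/AB^+)\ot A',\qquad a\ot m\mapsto\overline{a_1}\ot a_2m,$$
is an isomorphism of left $A$-modules, with inverse $\bar a\ot m\mapsto a_1\ot\Sc(a_2)m$. As $\ag'$ is a coideal, it annihilates the target. By Remark \ref{rmk:fin}$(a)$, $A$ embeds in $A\ot_BA'$. Hence $\ag'$ annihilates $A$.
\end{proof}

\section{Constructing quantum subgroups}\label{sec:constr}

We build $A_\D$ in three steps, assuming $\ell>2$. The case $\epsilon=-1$ is in Subsection \ref{sub:minus}.

\subsection{First step}
Fix $I_\pm$, and let $I$ and $L$ be as in Definition \ref{def:datum}. Put
$$\mathfrak k=\mathbf U(I_+,I_-)^\perp,\qquad\Ol=\Oc/\mathfrak k .$$
For $I'\supseteq I$ this is a quotient of $\Oc_{I'}$. The image of $\mathbf U(I_+,I_-)$ in $\Zc_{I'}^*$ is generated by $T_{I'}$, the $\tilde e_i$ with $i\in I_+$ and the $\tilde f_i$ with $i\in I_-$. Therefore
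\begin{equation}\label{eq:kerL}
\ker\big(\Zc_{I'}\to\Ol\big)=\Ic\big(L_{I'}(I_+,I_-)\big).
\end{equation}

We call \emph{marked lines} the highest weight lines of the $V_{\varpi_i}$ with $i\notin I_-$, and the lowest weight lines of the $V_{\varpi_i}^*$ with $i\notin I_+$.

\begin{prop}\label{prop:lines}
The ideal $\mathfrak k$ is generated by the $c_{\xi,v}$ such that $v$ spans a marked line and $\xi(v)=0$. The space $\Ol^*\cap\Vc_i$ is spanned by $E_i$ if $i\in I_+$, together with $K_iF_i$ if $i\in I_-$.
\end{prop}

\begin{proof}
These coefficients generate a bi-ideal $\mathfrak p$, which is a Hopf ideal by Remark \ref{rmk:fin}$(b)$. The algebra $\mathbf U(I_+,I_-)$ preserves the marked lines, so $\mathfrak p\subseteq\mathfrak k$. An element $aE_i+bK_iF_i$ preserves them only if $a=0$ when $i\notin I_+$ and $b=0$ when $i\notin I_-$. This gives the second claim. With Lemma \ref{lem:sub} it also gives $\mathfrak p^\perp\cap u_\Pi\subseteq\mathfrak k^\perp$.

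Since $T\subseteq\mathfrak p^\perp$, the Hopf ideal $\mathfrak p\cap\Zc_\Pi$ is balanced. So it equals $\Ic(M)$ for a closed subgroup $M\supseteq L_\Pi(I_+,I_-)$ of $G_\Pi$.

Let $i\notin I_-$ and let $v\in V_{\varpi_i}$ be a highest weight vector. The line through $v^{\ot\ell_i}$ is a subcomodule over $\Oc/\mathfrak p$. The $\dot U$-module it generates maps onto $V_{\ell_i\varpi_i}$, which is the $i$-th fundamental representation of $G_\Pi$. So $M$ preserves the highest weight line of that representation. Arguing in the same way for $i\notin I_+$, we find that $M$ lies in the standard parabolic subgroup of type $I_-$ and in the opposite parabolic subgroup of type $I_+$.

An intersection of two parabolic subgroups is connected, and this one has the same Lie algebra as $L_\Pi(I_+,I_-)$. So $M=L_\Pi(I_+,I_-)$. By \eqref{eq:kerL} and Lemma \ref{lem:five}, $\mathfrak p=\mathfrak k$.
\end{proof}

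\subsection{Second step}
Let $\Gamma\subseteq L$ be a closed subgroup that contains $K_i$ for $i\in I$ and is normalized by all $K_\mu$, $\mu\in P$. By Lemma \ref{lem:bal}, $\Ic(\Gamma)$ is a Hopf ideal of $\Zc_I$. Let $\mathfrak b$ be its image in $\Ol$.

\begin{lemma}\label{lem:AGamma}
$A_\Gamma=\Ol/\mathfrak b\Ol$ is a Hopf algebra, and the kernel of $\Zc_I\to A_\Gamma$ is $\Ic(\Gamma)$. Moreover $A_\Gamma^*$ contains $E_i$ for $i\in I_+$, $F_i$ for $i\in I_-$, and every $t\in T$ whose image lies in $\Gamma$.
\end{lemma}

\begin{proof}
Let $0\ne a\in\Oc_I$ have bidegree $(\mu,\mu')$, so that $\mu-\mu'\in Q_I$. By \eqref{eq:comm}, $fa=a\theta(f)$ for $f\in\Zc_I$, where $\theta(f)=K_{\mu-\mu'}\hit\Ad_\mu f$. The hypotheses on $\Gamma$ give $\theta(\Ic(\Gamma))=\Ic(\Gamma)$. So $\mathfrak b\Ol$ is a two-sided ideal, and hence a Hopf ideal. The claim on the kernel follows from \eqref{eq:kerL} and faithful flatness of $\Ol$ over the image of $\Zc_I$.

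The claim on $t$ is clear. Let $y=E_i$ with $i\in I_+$, or $y=K_iF_i$ with $i\in I_-$. Then $y$ vanishes on $\Zc_I$. So for $f\in\mathfrak b$ we have $y(fa)=K_i(f)y(a)=0$.
\end{proof}

\subsection{Third step}
Suppose $j\notin I$ is adjacent to no vertex of $I$. The character $\alpha_j$ of $G_I$ is a group-like element $g_j\in\Zc_I$. For a group-like $g$ and $\phi\in\Ol^*$, put $\phi^g(a)=\phi(ag)$. Then
\begin{equation}\label{eq:move}
\phi\,E_j=E_j\,\phi^{g_j},\qquad\phi\,K_jF_j=K_jF_j\,\phi^{g_j^{-1}}\qquad(\phi\in\Ol^*).
\end{equation}
Indeed, $\phi\mapsto\phi^{g_j}$ is an algebra automorphism. It sends $t\in T$ to $\alpha_j(t)t$, and it fixes the other generators of $\mathbf U(I_+,I_-)$, which commute with $E_j,F_j,K_j$. So \eqref{eq:move} holds on $\mathbf U(I_+,I_-)$, and it extends to $\Ol^*$ by weak continuity.

Now let $\D$ be a subgroup datum and put
$$x_j=E_j+c_jK_jF_j\qquad(j\in J).$$
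Let $Y\subseteq\Oc^\circ$ be the subalgebra generated by $A_\Gamma^\circ$ and the $x_j$. It is a sub-bialgebra, because $K_j\in A_\Gamma^\circ$. We define
$$A_\D=\Oc/Y^\perp .$$

\begin{theorem}\label{thm:constr}
$A_\D$ is a Hopf algebra quotient of $\Oc$, and $A_\D^*\cap\Ol^*=A_\Gamma^*$. The space $A_\D^*\cap\Vc_i$ is $\C x_i$ if $i\in J$, and is $\Ol^*\cap\Vc_i$ otherwise. In particular $A_\D$ determines $\D$. It is finite-dimensional if and only if $\Gamma$ is finite.
\end{theorem}

\begin{proof}
The $x_j$ commute with each other. Since $\epsilon_j^2=-1$, we have $E_j^2=F_j^2=0$ and
$$x_j^2=c_j\frac{1-K_j^2}{\epsilon_j-\epsilon_j^{-1}}\in A_\Gamma^\circ .$$
By (iii), $g_j^2=1$ in $A_\Gamma$. So \eqref{eq:move} gives $\phi x_j=x_j\phi^{g_j}$ for $\phi\in A_\Gamma^*$. Thus $Y=\sum_{J'\subseteq J}x_{J'}A_\Gamma^\circ$, where $x_{J'}=\prod_{j\in J'}x_j$.

As $A_\Gamma^\circ$ separates the points of $A_\Gamma$, the ideal $Y^\perp$ is the kernel of the linear map $\Oc\to\bigoplus_{J'}A_\Gamma$, $a\mapsto(x_{J'}(a_1)\overline{a_2})_{J'}$. Transposing,
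\begin{equation}\label{eq:dual}
A_\D^*=\sum_{J'\subseteq J}x_{J'}A_\Gamma^* .
\end{equation}

A functional in the summand $J'$ vanishes in bidegree $(\lambda,\lambda')$ unless
$$\lambda-\lambda'\in Q_I+\Big\{\sum_{j\in J'}\pm\alpha_j\Big\}.$$
These sets are disjoint for distinct $J'$, and the elements of $\Ol^*$ are supported on the set for $J'=\emptyset$. Hence $A_\D^*\cap\Ol^*=A_\Gamma^*$. Together with Lemma \ref{lem:AGamma}, this also gives the claim on $\Vc_i$ for $i\notin J$.

Suppose that $E_j\in A_\D^*$ for some $j\in J$. The same support argument gives $E_j=x_j\phi$ with $0\ne\phi\in A_\Gamma^*$, and then $K_jF_j\phi=0$. Lemma \ref{lem:cancel} yields $K_jF_j\in A_\Gamma^*$, contrary to Proposition \ref{prop:lines}. So $A_\D^*\cap\Vc_j=\C x_j$.

These intersections determine $I_\pm$, $J$ and $c$. They then determine $A_\Gamma$, and hence $\Gamma$ by Lemma \ref{lem:AGamma}. The last claim follows from \eqref{eq:dual}, since $A_\Gamma$ is a finite module over its subalgebra $\Zc_I/\Ic(\Gamma)$.
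\end{proof}

\subsection{The parameter $-1$}\label{sub:minus}
Let $\epsilon=-1$, so that $\Oc=\Zc_\Pi$ and $S=S_\Pi$. For a closed subgroup $\Gamma\supseteq S$, Lemma \ref{lem:bal} gives a Hopf algebra $B_\Gamma=\Oc/\Ic(\Gamma)$. As a coalgebra it is $\Oc(\Gamma)$. For $m,n\in S$, say that $f\in B_\Gamma$ has \emph{type} $(m,n)$ if $f(sgt)=\chi(s,m)f(g)\chi(t,n)$ for all $s,t\in S$.

\begin{lemma}\label{lem:central}
An element $z\in B_\Gamma$ of type $(m,n)$ is central if and only if it vanishes outside $\{g\in\Gamma:{}^gn=m\}$.
\end{lemma}

\begin{proof}
Let $f$ have type $(m',n')$, and put $\omega=\chi(m,m')\chi(n,n')^{-1}$. By \eqref{eq:star} and \eqref{eq:comm}, $z$ commutes with $f$ if and only if $(\omega-1)\,z\cdot f=0$. Also $f(mgn^{-1})=\omega f(g)$. So $z$ is central if and only if $z(g)\big(f(mgn^{-1})-f(g)\big)=0$ for all $f$ and $g$.
\end{proof}

\begin{theorem}\label{thm:constr2}
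Let $(\Gamma,N,\delta)$ be a sign datum and put $z_n=\delta(-,n)\in B_\Gamma$. Then
$$A_{\Gamma,N,\delta}=B_\Gamma/(z_n-1:n\in N)$$
is a Hopf algebra of dimension $|\Gamma|/|N|$. As a quotient of $\Oc$, it determines the datum.
\end{theorem}

\begin{proof}
Let $z_{mn}$ be the function equal to $z_n$ on the open and closed set $\{g:{}^gn=m\}$, and zero elsewhere. By \eqref{eq:d1} it has type $(m,n)$, and
$$z_n=\sum_mz_{mn},\qquad\Delta z_n=\sum_mz_m\ot z_{mn}.$$
Hence $\Delta(z_n-1)=\sum_m(z_m-1)\ot z_{mn}+1\ot(z_n-1)$, and the $z_n-1$ generate a Hopf ideal.

The $z_n$ are central by Lemma \ref{lem:central}. By \eqref{eq:star}, condition \eqref{eq:d2} says exactly that $z_nz_m=z_{nm}$. Since $s\hit z_n=\chi(s,n)z_n$, the $z_n$ are linearly independent. They span a central copy of $\C N$, whose primitive idempotents are permuted transitively by $S$. The quotient is $pB_\Gamma$, where $p=|N|^{-1}\sum_nz_n$. This gives the dimension.

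Let $\ag$ be the kernel of $\Oc\to A_{\Gamma,N,\delta}$, and use the notation of Proposition \ref{prop:split}. We have just seen that $\bigcap_s\ag_s=\Ic(\Gamma)$. Also $S_\ag$ is the orthogonal of $N$ under $\chi$. Finally, $z_n$ is the only element of $B_\Gamma$ with $s\hit z_n\equiv\chi(s,n)$ modulo $\ag$ for all $s\in S$. So $\ag$ determines $\Gamma$, $N$ and $\delta$.
\end{proof}

\section{Determining quantum subgroups}\label{sec:det}

\subsection{The case $\ell>2$}
Let $A=\Oc/\ag$ be a Hopf algebra quotient. Put
$$I_+=\{i:E_i\in A^*\},\qquad I_-=\{i:F_i\in A^*\},\qquad I=I_+\cup I_- .$$
Let $J$ be the set of $j\notin I$ with $A^*\cap\Vc_j\ne0$. For $j\in J$ this intersection is spanned by an element $x_j=E_j+c_jK_jF_j$ with $c_j\ne0$. Apply Lemma \ref{lem:sub} to $A^\circ\cap\mathbf u$. It shows that $J$ is as in Definition \ref{def:datum}, and that $K_i\in A^*$ for all $i\in I\cup J$.

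The main point is that these infinitesimal data control all simple $A$-modules.

\begin{prop}\label{prop:simple}
The ideal $\mathfrak k$ annihilates every simple $A$-module.
\end{prop}

\begin{proof}
We use the $R$-matrix \cite[Ch.~32]{Lu} in the form $\mathcal R=\Theta\mathcal K$. Here $\mathcal K$ acts by $\chi(\lambda,\mu)^{-1}$ on the weights $\lambda,\mu$, and
$$\Theta=1-\sum_i(\epsilon_i-\epsilon_i^{-1})E_i\ot F_i+\cdots$$
is a sum of terms in $U^+_\nu\ot U^-_{-\nu}$. It satisfies $\mathcal R\Delta=\Delta^{\rm op}\mathcal R$ and $(\Delta\ot\id)\mathcal R=\mathcal R_{13}\mathcal R_{23}$. So $r(a,b)=(a\ot b)(\mathcal R)$ satisfies
\begin{equation}\label{eq:rtt}
r(a_1,b_1)\,a_2b_2=b_1a_1\,r(a_2,b_2),
\end{equation}
and $\rho(a)=(a\ot\id)(\mathcal R)$ makes every $\dot U$-module into an $\Oc$-module. For $t\in T$, let $\C_t$ be the one-dimensional $\Oc$-module given by $t$.

Fix $j\notin I_+$. Let $V=V_{\varpi_j}^*$, with lowest weight vector $v$, and regard $V$ as an $\Oc$-module through $\rho$. The operators $\rho(a)$ are triangular with respect to the weights. So $\C v$ is a submodule, and all composition factors of $V$ have the form $\C_t$.

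\smallbreak\noindent\emph{Claim. Every non-zero $\Oc$-submodule $Z\subseteq V$ contains $v$, and it contains $E_jv$ unless $Z=\C v$.}

Diagonal coefficients are sent by $\rho$ to the $K_\lambda$. A coefficient of $V_{\varpi_i}$ of bidegree $(\varpi_i,\varpi_i-\alpha_i)$ is sent to a non-zero multiple of $F_iK_{\alpha_i-\varpi_i}$. Hence $Z$ is stable under all the $F_i$, and Lemma \ref{lem:inv}$(b)$ gives $v\in Z$. If $Z\ne\C v$, there is $w\in Z\smallsetminus\C v$ with $F_iw\in\C v$ for all $i$. By the same lemma, $w$ has components only in the weights $-\varpi_j$ and $-\varpi_j+\alpha_i$. The latter is a weight of $V$ only for $i=j$, and its weight space is $\C E_jv$. This proves the claim.

\smallbreak Let $M$ be a simple $A$-module; it is finite-dimensional. Let $(v_k)$ be a basis of $V$, with coefficients $c_{kl}$. By \eqref{eq:rtt}, the bijection
$$\tau:M\ot V\to V\ot M,\qquad m\ot v_l\mapsto\sum_kv_k\ot c_{kl}m,$$
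is $\Oc$-linear. Let $Z\subseteq V$ be the smallest subspace with $\tau(M\ot v)\subseteq Z\ot M$. Let $M^\vee$ be the dual module for which the evaluation $M\ot M^\vee\to\C$ is $\Oc$-linear. Then $Z$ is the image of the module map
$$M\ot\C v\ot M^\vee\xrightarrow{\ \tau\ot\id\ }V\ot M\ot M^\vee\longrightarrow V .$$
So $Z$ is a non-zero submodule of $V$.

Choose a surjection $Z\to\C_t$. By minimality of $Z$, the induced map $M\ot\C v\to\C_t\ot M$ is non-zero. Both sides are simple, so it is an isomorphism. Therefore $\C_{t^{-1}}\ot Z$ is a quotient of $M\ot M^\vee$, and so it is an $A$-module.

Suppose that $Z\ne\C v$. By the claim, $\C_{t^{-1}}\ot(\C v+\C E_jv)$ is an $A$-module. Among its coefficients are $t^{-1}K_{\varpi_j-\alpha_j}$ and a non-zero multiple of $t^{-1}E_jK_{\varpi_j-\alpha_j}$. Both lie in $A^\circ$, so $E_j\in A^*$. This contradicts $j\notin I_+$. Hence $Z=\C v$, which means that $c_{\xi,v}$ annihilates $M$ whenever $\xi(v)=0$.

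The same argument with $\mathcal R_{21}^{-1}$ in place of $\mathcal R$ treats the highest weight line of $V_{\varpi_j}$ for $j\notin I_-$. Now apply Proposition \ref{prop:lines}.
\end{proof}

Put $A_1=\Oc/(\ag+\mathfrak k)$, so that $A_1^*=A^*\cap\Ol^*$.

\begin{lemma}\label{lem:A1}
There is a subgroup $\Gamma$ such that $\D=(I_+,I_-,J,c,\Gamma)$ is a subgroup datum and $A_1=A_\Gamma$.
\end{lemma}

\begin{proof}
For $i\in I\cup J$ we have $K_i\in A_1^*$. So the kernel of $\Zc_I\to A_1$ is stable under translation by these $K_i$. By Lemma \ref{lem:conj} it is also stable under $\Ad_\mu$ for all $\mu\in P$. By Lemma \ref{lem:bal} and \eqref{eq:kerL}, it equals $\Ic(\Gamma)$ for a closed subgroup $\Gamma\subseteq L$ that satisfies (i) and (ii).

Thus $A_\Gamma$ maps onto $A_1$, and $\Zc_I$ has the same kernel in both. By Lemma \ref{lem:sub} and Proposition \ref{prop:lines}, $A_\Gamma^*\cap u_I$ lies in the algebra generated by the $K_i$ ($i\in I$), $E_i$ ($i\in I_+$) and $F_i$ ($i\in I_-$). All of these lie in $A_1^*$. Lemma \ref{lem:five} gives $A_\Gamma=A_1$.

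It remains to check (iii). Let $j\in J$ and $\phi\in A_1^*$. By \eqref{eq:move},
$$c_jK_jF_j\big(\phi^{g_j^{-1}}-\phi^{g_j}\big)=\phi x_j-x_j\phi^{g_j}\in A^* .$$
Since $K_jF_j\notin A^*$, Lemma \ref{lem:cancel} gives $\phi^{g_j^{-1}}=\phi^{g_j}$. This holds for all $\phi$, so $g_j^2=1$ in $A_1$. That is condition (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
By Theorem \ref{thm:constr}, it is enough to show that $A=A_\D$ for the datum of Lemma \ref{lem:A1}. The algebra $A^*$ contains $A_\Gamma^*$ and the $x_j$. So we have surjections $A\to A_\D\to A_1$.

By Proposition \ref{prop:simple}, the kernel of $A\to A_1$ lies in the Jacobson radical of $A$, so it is nilpotent. By Proposition \ref{prop:split}, it meets the image of $\Zc_\Pi$ in zero. Hence $\Zc_\Pi$ has the same kernel in $A$ and in $A_\D$.

By Lemma \ref{lem:sub}, $A^*\cap\mathbf u$ is generated by $A^*\cap T\subseteq A_1^*$ and the spaces $A^*\cap\Vc_i$. All of these lie in $A_\D^*$. Lemma \ref{lem:five} now gives $A=A_\D$.
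\end{proof}

\subsection{The case $\epsilon=-1$}

\begin{proof}[Proof of Theorem \ref{thm:2}]
By Theorem \ref{thm:constr2}, we only have to attach a sign datum to a given quotient $A=\Oc/\ag$. Let $\Gamma$ and $S_\ag$ be as in Proposition \ref{prop:split}. Let $N\subseteq S$ be the orthogonal of $S_\ag$, and let $\pi:B_\Gamma\to A$ be the projection.

By \eqref{eq:crt}, for each $n\in N$ there is a unique $z_n\in B_\Gamma$ such that
$$\pi(s\hit z_n)=\chi(s,n)1\qquad\text{for all } s\in S .$$
The $z_n$ form a basis of the space of elements whose components in \eqref{eq:crt} are all scalars. They are central, and they satisfy $z_nz_m=z_{nm}$ and $s\hit z_n=\chi(s,n)z_n$. The $z_n-1$ generate $\ker\pi$.

We claim that the $z_n$ span the right coideal
$$C=\{f\in B_\Gamma:(\pi\ot\id)\Delta f=1\ot f\}.$$
If $f\in C$, then $s\hit f\in C$, so $\pi(s\hit f)$ is a scalar for every $s$. Thus $f$ lies in the span. Conversely, the maps $\id\ot\pi(s\hit-)$, $s\in S$, are jointly injective on $A\ot B_\Gamma$. Each of them sends both $(\pi\ot\id)\Delta z_n$ and $1\ot z_n$ to $\chi(s,n)1\ot1$. So $z_n\in C$.

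Hence $\Delta z_n=\sum_mz_m\ot z_{mn}$, where $(z_{mn})$ is the matrix of a representation of $\Gamma$. On $S$ this matrix is diagonal, with entries $\chi(-,n)$. So $z_{mn}$ has type $(m,n)$. Applying $\eps\ot\id$ gives $z_n=\sum_mz_{mn}$.

The centre of $B_\Gamma$ is stable under $S\times S$, so each $z_{mn}$ is central. By Lemma \ref{lem:central}, $z_{mn}(g)=0$ unless ${}^gn=m$. But the matrix $(z_{mn}(g))$ is invertible. It follows that ${}^gn\in N$, and that $\delta(g,n):=z_n(g)$ is non-zero.

The formulas for $\Delta z_n$ and $s\hit z_n$ give \eqref{eq:d1}. By \eqref{eq:star}, the relation $z_nz_m=z_{nm}$ gives \eqref{eq:d2}. So $(\Gamma,N,\delta)$ is a sign datum, and $A=A_{\Gamma,N,\delta}$.
\end{proof}

\subsection{Relation with earlier parametrizations}

\begin{remark}\label{rmk:AG}
Let $\ell$ be odd, and prime to 3 in type $G_2$. The inclusion $\ell P\subseteq P_I$ gives an isogeny from $L$ onto the subgroup $\bar L\subseteq G$ used in \cite{AG}. Its kernel is $\Lambda\simeq(\Z/\ell)^{\Pi\smallsetminus I}$.

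A subgroup $\Gamma\subseteq L$ has an image $\bar\Gamma\subseteq\bar L$ and an intersection $\Omega=\Gamma\cap\Lambda$. The subgroups with given $\bar\Gamma$ and $\Omega$ correspond to the splittings of a central extension of $\bar\Gamma$ by $\Lambda/\Omega$. When splittings exist, they form a torsor under $\Hom(\bar\Gamma,\Lambda/\Omega)$. This accounts for the homomorphism $\delta$ in \cite[Def.~1.1]{AG}. However, splittings need not exist, so \cite[Thm.~2.17]{AG} fails as stated.

For example, take $G=SL_2$, $I_\pm=\emptyset$, $\bar\Gamma$ of order $\ell$ and $\Omega=1$. That theorem asserts the existence of an $\ell$-dimensional Hopf algebra quotient of $\C[z^{\pm1}]$ generated by the image of $z^\ell$. The only $\ell$-dimensional Hopf algebra quotient is $\C[z]/(z^\ell-1)$, and there $z^\ell=1$. The step that fails is the lifting of a finite group of group-like elements in \cite[Lemma 2.16]{AG}.
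\end{remark}

\begin{remark}
Let $G=SL_2$ and $\ell=4$. The data with $J\ne\emptyset$ have $I=\emptyset$ and $\Gamma=\langle K\rangle$. They give the 8-dimensional Hopf subalgebras $\C\langle K,E+cKF\rangle$ of the small quantum group, one for each $c\in\C^\times$. The dual quotients are pairwise distinct, and the Hopf subalgebra $\Oc(PSL_2)$ has trivial image in each. The even subgroup data of \cite{GV} with trivial group are finite in number, so they do not account for this family.
\end{remark}

\begin{thebibliography}{NNW}

\bibitem[AG]{AG} N. Andruskiewitsch and G. A. Garc\'\i a, \emph{Quantum subgroups of a simple quantum group at roots of one}, Compos. Math. \textbf{145} (2009); arXiv:0707.0070. Statements and numbering are quoted from the version dated June 22, 2007.

\bibitem[BN]{BN} J. Bichon and S. Natale, \emph{Hopf algebra deformations of binary polyhedral groups}, Transform. Groups \textbf{16} (2011), 339--374.

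\bibitem[BNY]{BNY} J. Bichon, S. Neshveyev and M. Yamashita, \emph{Graded twisting of comodule algebras and module categories}, arXiv:1604.02078.

\bibitem[BY]{BY} J. Bichon and R. Yuncken, \emph{Quantum subgroups of the compact quantum group $SU_{-1}(3)$}, arXiv:1306.6244.

\bibitem[DL]{DL} C. De Concini and V. Lyubashenko, \emph{Quantum function algebra at roots of 1}, Adv. Math. \textbf{108} (1994), 205--262.

\bibitem[Ga]{Ga} G. A. Garc\'\i a, \emph{Quantum subgroups of $GL_{\alpha,\beta}(n)$}, arXiv:0903.5510.

\bibitem[GG]{GG} G. A. Garc\'\i a and J. A. Guti\'errez, \emph{Quantum subgroups of simple twisted quantum groups at roots of one}, Trans. Amer. Math. Soc. \textbf{370} (2018), 3609--3637.

\bibitem[GV]{GV} G. A. Garc\'\i a and J. Vallejos, \emph{Quantum subgroups of $SL_q(2)$ at roots of unity of arbitrary order}, arXiv:2602.12366.

\bibitem[Gr]{Gr} M. Gra\~na, \emph{A freeness theorem for Nichols algebras}, J. Algebra \textbf{231} (2000), 235--257.

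\bibitem[He]{He} I. Heckenberger, \emph{The Weyl groupoid of a Nichols algebra of diagonal type}, Invent. Math. \textbf{164} (2006), 175--188.

\bibitem[KT]{KT} H. F. Kreimer and M. Takeuchi, \emph{Hopf algebras and Galois extensions of an algebra}, Indiana Univ. Math. J. \textbf{30} (1981), 675--692.

\bibitem[Le]{Le} S. Lentner, \emph{A Frobenius homomorphism for Lusztig's quantum groups for arbitrary roots of unity}, arXiv:1406.0865.

\bibitem[LS]{LS} S. Levendorskii and Y. Soibelman, \emph{Algebras of functions on compact quantum groups, Schubert cells and quantum tori}, Comm. Math. Phys. \textbf{139} (1991), 141--170.

\bibitem[Lu]{Lu} G. Lusztig, \emph{Introduction to quantum groups}, Progr. Math. \textbf{110}, Birkh\"auser, 1993.

\bibitem[Lu2]{Lu2} G. Lusztig, \emph{Study of a $\mathbf Z$-form of the coordinate ring of a reductive group}, J. Amer. Math. Soc. \textbf{22} (2009), 739--769.

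\bibitem[Mu]{Mu} E. M\"uller, \emph{Finite subgroups of the quantum general linear group}, Proc. London Math. Soc. \textbf{81} (2000), 190--210.

\bibitem[NNW]{NNW} D. Naidu, D. Nikshych and S. Witherspoon, \emph{Fusion subcategories of representation categories of twisted quantum doubles of finite groups}, arXiv:0810.0032.

\bibitem[Ne]{Ne} C. Negron, \emph{Quantum Frobenius and modularity for quantum groups at arbitrary roots of 1}, arXiv:2311.13797.

\bibitem[Po]{Po} P. Podle\'s, \emph{Symmetries of quantum spaces. Subgroups and quotient spaces of quantum $SU(2)$ and $SO(3)$ groups}, Comm. Math. Phys. \textbf{170} (1995), 1--20.

\bibitem[Sk]{Sk} S. Skryabin, \emph{Flatness of Noetherian Hopf algebras over coideal subalgebras}, Algebr. Represent. Theory \textbf{24} (2021); arXiv:2001.02848.

\end{thebibliography}

\end{document}
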